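\documentclass[fleqn,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\one}{\mathbf 1}
\newcommand{\EE}{\mathbb E}
\newcommand{\EI}{\mathcal E}
\newcommand{\BI}{\mathcal B}
\newcommand{\RI}{\mathcal R}
\newcommand{\SI}{\mathcal S}
\newcommand{\XI}{\mathcal X}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{Junctions of folds and the second order expansion\\ of the Aviles-Giga energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

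\begin{abstract}
Minimizers of the Aviles-Giga functional on a convex planar domain are expected to look like the distance function, smoothed across its folds by one-dimensional layers of width $\ep$. We show that a junction of folds produces a correction of order $\ep^{2/3}$ which this picture misses. In the first part we treat regular polygons with sufficiently many sides and rounded corners. We prove that the minimal energy is $\EI-\gamma\ep^{2/3}+o(\ep^{2/3})$, where $\EI$ is the fold energy of the distance function and $\gamma>0$ is explicit. Minimizers rise above the distance function by an explicit multiple of $\ep^{2/3}$, and they develop wakes of width $\ep^{1/3}$ in which $|\na u|^2-1$ has a parabolic profile. In the second part we treat every smooth uniformly convex domain with a nondegenerate junction. There the minimal energy is at most $\EI-c\ep^{2/3}$, and minimizers are not concave.
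\end{abstract}

\section{Introduction}

\subsection{The Aviles-Giga functional and the Eikonal equation}

For a bounded domain $\Omega\subset\R^2$ and $\ep>0$, the Aviles-Giga functional \cite{AG87} is
\begin{equation*}
AG_\ep(u)=\int_\Omega\Big(\ep|\na^2u|^2+\frac{(1-|\na u|^2)^2}{\ep}\Big)dx .
\end{equation*}
It appears in the study of smectics, blisters and convection patterns. As $\ep\to0$, families of bounded energy accumulate at solutions of the Eikonal equation $|\na u|=1$ \cite{ADM,DKMO}. The expected limit energy is $\frac13\int_J|[\na u]|^3d\mathcal H^1$, where $J$ is the jump set of $\na u$, that is, the set of folds. When $\na u\in BV$, the lower bound is due to \cite{AG99,JK,ADM} and the upper bound to \cite{CD,Po}.

Lower bounds come from entropies, above all from the two found by Jin and Kohn \cite{JK}. The structure of entropy productions was studied in \cite{DO,GL}. Lorent and Peng \cite{LP} showed that, under $L^p$ bounds, the two Jin-Kohn productions determine all the others. Tan, Wang and Wu \cite{TWW} have recently proved that all productions are concentrated on $J$ as soon as these two are measures.

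This theory concerns the limit $\ep=0$. We ask how well the limit describes actual minimizers. Let $\Omega$ be convex and of class $C^{1,1}$, let $d=\dist(\cdot,\partial\Omega)$, and put
\begin{gather*}
\XI(\Omega)=\{u\in W^{2,2}(\Omega): u=0,\ \na u=\na d\text{ on }\partial\Omega\},\\
\fm_\ep(\Omega)=\min_{\XI(\Omega)}AG_\ep,\qquad \EI(\Omega)=\frac13\int_{J_{\na d}}|[\na d]|^3\,d\mathcal H^1 .
\end{gather*}
Ortiz and Gioia \cite{OG} proposed that $d$ is the limit of minimizers. This was confirmed for the disc \cite{JOP} (see \cite{Lo} for a quantitative version) and for ellipses and stadiums \cite{JK,Ma}. In those domains the folds lie on one line, and a single Jin-Kohn entropy gives $\fm_\ep\geq\EI$ for every $\ep$. The simplest smooth perturbations of a disc, however, already have folds that meet at a junction. We know of no earlier result on the size of $\fm_\ep-\EI$ in the presence of a junction.

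\subsection{The minimal energy beyond leading order}

We identify $\R^2$ with $\mathbb C$. For $n\geq3$ let $\beta=\pi/n$ and $\nu_j=e^{2ij\beta}$. Fix $a\in(0,1)$, and let $\Omega_n$ be the union of all discs of radius $a$ contained in the regular polygon $\{x:x\cdot\nu_j<1\ \forall j\}$. The corners are rounded so that $\XI(\Omega_n)$ is not empty. The distance function has $n$ straight folds meeting at the origin, and $\EI(\Omega_n)=\frac{8n}3(1-a)\sin^3\beta/\cos\beta$. Set
\begin{equation*}
F=4\sin2\beta,\qquad \bar\phi=\Big(\frac{3F}{2\pi^2}\Big)^{1/3},\qquad
\gamma_n=\frac{9nF^2}{80\bar\phi},\qquad h_n=\frac{3F}{16\bar\phi}.
\end{equation*}
Our main result is the following.

\begin{thm}\label{T1}
There is $n_0$ such that for all $n\geq n_0$ and $a\in(0,1)$,
\begin{equation*}
\fm_\ep(\Omega_n)=\EI(\Omega_n)-\gamma_n\ep^{2/3}+o(\ep^{2/3})\qquad\text{as }\ep\to0 .
\end{equation*}
The inequality $\leq$ holds for every $n\geq3$.
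\end{thm}

No assumption is made on the competitors, and the leading term is proved along with the correction. The correction has a geometric cause. Let $\phi:[0,1]\to[0,\bar\phi]$ be the cycloid given by $\phi=\bar\phi\sin^2s$, $t=(2s-\sin2s)/\pi$, $0\leq s\leq\pi/2$.

\begin{thm}\label{T2}
Let $n\geq n_0$, let $u_\ep$ minimize $AG_\ep$ in $\XI(\Omega_n)$, and let $z_\ep$ be a maximum point of $u_\ep$. Then
\begin{equation*}
z_\ep=o(\ep^{2/3}),\qquad \max u_\ep=\max d+h_n\ep^{2/3}+o(\ep^{2/3}).
\end{equation*}
Moreover, for each $j$, in the sense of distributions in $(t,y)\in(0,1)\times\R$,
\begin{equation*}
\ep^{-2/3}\big(|\na u_\ep|^2-1\big)\big((t+i\ep^{1/3}y)\nu_j\big)\longrightarrow\frac{3F}{16\phi(t)}\Big(1-\frac{y^2}{\phi(t)^2}\Big)_+ .
\end{equation*}
\end{thm}

So the folds pull the junction upwards, and it is held by $n$ thin regions under tension which run to the boundary between the folds. We call these regions \emph{wakes}. The variational problem solved by one wake is known in a different subject. It governs the lower tail, with exponent $5/2$, of the KPZ equation with weak noise. The parabolic profile was found there \cite{KK,MKV}; see \cite{LT} for a rigorous treatment with wedge initial data. What we prove is that this problem governs the second term of the Aviles-Giga energy.

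\subsection{Smooth convex domains}

The loss of order $\ep^{2/3}$ does not depend on symmetry or on flat sides.

\begin{thm}\label{T3}
Let $\Omega$ be a bounded convex domain with smooth boundary of positive curvature. Assume that some disc of radius $R_0$ contained in $\Omega$ touches $\partial\Omega$ in at least three points, and that at one of them the curvature of $\partial\Omega$ is less than $1/R_0$. Then there is $c>0$ such that
\begin{equation*}
\fm_\ep(\Omega)\leq\EI(\Omega)-c\,\ep^{2/3}\qquad\text{for all small }\ep .
\end{equation*}
On the other hand $AG_\ep(u)\geq\EI(\Omega)-2\pi\ep$ for every concave $u\in\XI(\Omega)$. In particular minimizers are not concave when $\ep$ is small, although $d$ is.
\end{thm}

\begin{rem}
We expect Theorems \ref{T1} and \ref{T2} to hold for all $n\geq3$, and the order $\ep^{2/3}$ in Theorem \ref{T3} to be sharp. We do not prove either statement. Our lower bound uses that the folds are shallow, and $n_0$ comes from a compactness argument and is not explicit.
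\end{rem}

\section{Proof sketch}

\subsection{Origin of the exponent}

Raising the junction by $h$ makes each fold steeper along its length. This reduces the jump of the gradient and saves an energy $Fh$ per fold. Since $d$ is the largest $1$-Lipschitz function vanishing on $\partial\Omega$, it requires $|\na u|>1$ somewhere. The cheapest choice is $|\na u|-1\sim h$ in strips of width $h^{1/2}$ around the shortest segments to the boundary. This costs $h^{5/2}/\ep$, and the two effects balance at $h\sim\ep^{2/3}$.

\subsection{Ideas in the proofs of Theorems \ref{T1} and \ref{T2}}

As in \cite{AG99,ADM}, we use Jin-Kohn entropies in different frames on different parts of the domain. We cut $\Omega_n$ into sectors along curves running from the maximum point of the competitor to the sides. The change of frame leaves an integral on each cut. We then average over a family of cuts which sweeps out the expected wake. Completing a square gives the constant $\gamma_n$.

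The main difficulty is that the integrand on the cuts is negative where the gradient points far from the expected direction. The Jin-Kohn inequality has no room to pay for this. We first perturb the entropy so that a fixed fraction of the energy is left over at most such gradients. We then transfer the bad term from the cuts to the bulk with a sawtooth multiplier. Finally we bound it by a Hardy type inequality, whose multiplier is the difference between the competitor and a cone. Near the junction, where the competitor need not be close to a cone, the entropies are switched off by a power weight.

\subsection{Ideas in the proof of Theorem \ref{T3}}

We tilt some supporting planes of $d$ and smooth their envelope by the Cole-Hopf formula. This formula was used for the present functional in \cite{EINP}. The fold energy of a concave function is linear in its Legendre transform, and so the gain can be read off directly.

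\section{Preliminaries}

We write $A\lesssim B$ for $A\leq CB$. The dependence of constants is specified in each section. We always work with $w=-u$, so that $\na w$ is the outer normal $\nu$ on $\partial\Omega$. Put $\rho=1-|p|^2$, evaluated at $p=\na w$ unless stated otherwise. For an angle $\alpha$ let
\begin{gather*}
D^\alpha w=\partial^2_{ie^{i\alpha}}w-\partial^2_{e^{i\alpha}}w,\qquad P^\alpha=\rho-\ep D^\alpha w,\\
\fe=\ep(D^\alpha w)^2+\ep(D^{\alpha+\frac\pi4}w)^2+\frac{\rho^2}\ep,\qquad
\fs^\alpha=\frac{(P^\alpha)^2}\ep+\ep(D^{\alpha+\frac\pi4}w)^2 .
\end{gather*}
The density $\fe=\ep(|\na^2w|^2-2\det\na^2w)+\rho^2/\ep$ does not depend on $\alpha$. The boundary conditions give $\int_\Omega\det\na^2w=\pi$, and therefore
\begin{equation}\label{null}
AG_\ep(w)=\int_\Omega\fe+2\pi\ep=\int_\Omega\Big(\frac{(\ep\Delta w-\rho)^2}\ep+2\rho\Delta w\Big)-2\pi\ep .
\end{equation}

The rotation of $\Phi:\R^2\to\R^2$ by $\alpha$ is the map $p\mapsto e^{i\alpha}\Phi(e^{-i\alpha}p)$. Let $\Sigma^\alpha$ be the rotation by $\alpha$ of the Jin-Kohn entropy
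\begin{equation*}
\Sigma^0(p)=\Big(-2p_1\big(1-\tfrac{p_1^2}3-p_2^2\big),\,2p_2\big(1-p_1^2-\tfrac{p_2^2}3\big)\Big).
\end{equation*}
With $g(s)=s-\frac23s^3$, direct computation gives
\begin{gather}
\dv\Sigma^\alpha(\na w)=2\rho D^\alpha w=\fe-\fs^\alpha,\qquad \Sigma^\alpha(e^{i\theta})\cdot e^{i\theta}=-\tfrac43\cos2(\theta-\alpha),\label{JK1}\\
\Sigma^{-\beta}-\Sigma^\beta=F\,\big(g(p_2),g(p_1)\big),\qquad \big|\Sigma^0_1(p)+\tfrac43\big|\lesssim|p-1|^2+|p-1|^3 .\label{JK2}
\end{gather}

Let $\alpha_j=(2j-1)\beta$ be the direction of the fold between the sides with normals $\nu_{j-1}$ and $\nu_j$. Choose one point on each flat side of $\Omega_n$, and let $\alpha=\alpha_j$ on the part of $\partial\Omega_n$ between the points on these two sides. Each side has length $2(1-a)\tan\beta$, so \eqref{JK1} gives
\begin{equation}\label{bdry}
\int_{\partial\Omega_n}\Sigma^\alpha(\nu)\cdot\nu+\frac{nF}3=\frac{4n}3(1-a)\big(\sin2\beta-2\cos2\beta\tan\beta\big)=\EI(\Omega_n).
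\end{equation}

We also need a larger family of entropies; related constructions appear in \cite{JK,IM}. For Lipschitz $k:\R\to\R$, let $\Theta[k]$ be a field whose components depend only on $p_2$ and $p_1$ respectively, with derivatives $k(1-p_2^2)$ and $-k(p_1^2)$. Then
\begin{equation}\label{prod}
\dv\Theta[k](\na w)=\rho\,\fb_k(\na w)\,\partial_{12}w,
\end{equation}
where $\fb_k(p)$ is the mean of $k'$ between $p_1^2$ and $1-p_2^2$.

Given a small $\eta'>0$, take $k=0$ on $[\frac12-\eta',\frac12+\eta']$ and $k'=1$ elsewhere, and normalize $\Theta[k](e^{i\pi/4})=0$. Let $\hat\Sigma^\alpha$ be the rotation of $-4\Theta[k]$ by $\alpha-\frac\pi4$. By \eqref{prod},
\begin{equation}\label{hat}
\dv\hat\Sigma^\alpha(\na w)=\fb^\alpha(\fe-\fs^\alpha),\qquad 0\leq\fb^\alpha\leq1 .
\end{equation}
Both $\hat\Sigma^\alpha$ and $\fb^\alpha$ vanish for $|p-e^{i\alpha}|\leq c\eta'$. Further, $\fb^\alpha\geq\frac13$ unless $p$ is within $C\eta'$ of one of the four points $\pm e^{i\alpha},\pm ie^{i\alpha}$.

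The only result that we quote is the description of zero energy states.

\begin{thm}[\cite{JOP}, with the compactness of \cite{ADM,DKMO}]\label{JOP}
Let $U$ be a disc, and suppose that $\ep_k\to0$ and $AG_{\ep_k}(w_k)\to0$ on $U$. Then a subsequence of $\na w_k$ converges in $L^2_{\rm loc}$ to a unit vector field $\na w$. Either $\na w$ is locally Lipschitz in $U$, or $\na w=\pm\frac{x-z}{|x-z|}$ in $U$ for some $z\in U$.
\end{thm}

In this situation $\na w_k$ is bounded in $L^4$, so $w_k$ converges uniformly up to constants. If the limit has a minimum at $z\in U$, it must therefore equal $w(z)+|x-z|$.

\begin{lem}\label{cone}
For each $\eta>0$ there is $\eta_1\in(0,1)$ with the following property. If $w$ attains its minimum over $B_r(z)$ at $z$, $\ep\leq\eta_1r$ and $\int_{B_r(z)}\fe\leq\eta_1r$, then $\big|w(x)-w(z)-|x-z|\big|\leq\eta r/2$ in $B_{r/2}(z)$.
\end{lem}
\begin{proof}
Rescale to $r=1$. For a cut-off function $\chi$, integrating $\chi^2\det\na^2w$ by parts gives $\ep\int\chi^2|\na^2w|^2\lesssim\int\chi^2\fe+\ep\int|\na\chi|^2|\na w|^2$. A sequence of counterexamples with $\eta_1\to0$ would thus contradict Theorem \ref{JOP} on $B_{3/4}(z)$.
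\end{proof}

Finally, the cycloid satisfies $\phi(t)\sim t^{2/3}$, $\phi'(t)\lesssim t^{-1/3}$, $\phi'(1)=0$ and
\begin{equation}\label{cyc}
\phi''=-\frac{3F}{16\phi^2},\qquad\int_0^1\frac{dt}\phi=\frac2{\bar\phi},\qquad\int_0^1(\phi')^2dt=\frac{3F}{8\bar\phi}.
\end{equation}

\section{Proof of Theorem \ref{T1}}

In this section $\Omega=\Omega_n$ and $\EI=\EI(\Omega_n)$.

\subsection{The upper bound}

\begin{prop}\label{upper}
For every $n\geq3$ we have $\fm_\ep(\Omega_n)\leq\EI-\gamma_n\ep^{2/3}+o(\ep^{2/3})$.
\end{prop}

\begin{proof}
Constants may depend on $n$, $a$ and the function $W$ constructed below.

\medskip\noindent\emph{Step 1.} Let $\tau=(1-a)/4$. We claim that there are $W\in C^\infty_c((-\tau,1)\times\R)$ for which
\begin{equation}\label{Wval}
FW(0,0)-4\iint_{t>0}\big(W_t-\tfrac12W_y^2\big)^2dt\,dy
\end{equation}
is at least $\gamma_n/n$ minus an arbitrarily small number.

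Let $f=\frac{3F}{32\phi}(1-y^2/\phi^2)_+$ and
\begin{equation*}
W_*(t,y)=\inf\Big\{\int_t^1\big(\tfrac12\dot\gamma^2+f(s,\gamma)\big)ds:\gamma(t)=y\Big\},\qquad0<t\leq1 .
\end{equation*}
This value function is locally Lipschitz and solves $-\partial_tW_*+\frac12(\partial_yW_*)^2=f$ a.e. It vanishes for $t=1$ and for $|y|\geq\bar\phi$. By \eqref{cyc}, the function
\begin{equation*}
V=\frac{3F}{32}\int_t^1\frac{ds}\phi-\frac{\phi'}{2\phi}y^2
\end{equation*}
vanishes at $t=1$ and satisfies $-V_t+\frac12V_y^2=\frac{3F}{32\phi}(1-y^2/\phi^2)\leq f$. Differentiating $V$ along any path gives $W_*\geq V$. Hence $\liminf_{t\to0}W_*(t,0)\geq h_n$. Moreover
\begin{equation*}
Fh_n-4\iint f^2=\frac{15F^2}{80\bar\phi}-\frac{6F^2}{80\bar\phi}=\frac{\gamma_n}n .
\end{equation*}
Now extend $W_*$ by zero for $t>1$, translate it slightly to the left, mollify it, and cut it off in $t<0$. The gradients of the mollifications converge boundedly a.e., and the claim follows.

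\medskip\noindent\emph{Step 2. The test function.} Let
\begin{equation*}
W_j(x)=\ep^{2/3}W(x\cdot\nu_j,\ep^{-1/3}x\cdot i\nu_j),\qquad v_j=x\cdot\nu_j-1-W_j,\qquad w^0=\ep\log\sum_je^{v_j/\ep}.
\end{equation*}
Then $|\na W_j|\lesssim\ep^{1/3}$, $|\na^2W_j|\lesssim1$ and $|\supp W_j|\lesssim\ep^{1/3}$. Also
\begin{equation}\label{rhoj}
\rho(\na v_j)=2\ep^{2/3}\big(W_t-\tfrac12W_y^2\big)+O(\ep^{4/3}).
\end{equation}

We adapt $w^0$ to the rounded corners. Let $\tilde r$ be the distance to the set of their centres. In the circular sectors spanned by the corners we have $-d=\tilde r-a$, and elsewhere $-d=\max_j(x\cdot\nu_j-1)$. Choose a cut-off $\chi$ with $|\na^k\chi|\lesssim\tilde r^{-k}$ such that:
\begin{itemize}
\item $\chi=1$ on $B_{2\tau}$ and near the folds;
\item $\chi=0$ on the circular sectors and near $\partial\Omega$;
\item on $\supp\na\chi$, the largest of the numbers $x\cdot\nu_j$ exceeds the others by $c\tilde r$.
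\end{itemize}
Put $w=\chi w^0+(1-\chi)(-d-\sum_jW_j)$. Then replace $w$ by $-a+\psi(\tilde r/\ep)(w+a)$, where $\psi$ is smooth, $\psi=0$ on $[0,\frac12]$ and $\psi=1$ on $[1,\infty)$. The result satisfies $-w\in\XI(\Omega)$.

On $\supp\na\chi$, the $k$-th derivatives of the two glued functions differ by $O(\ep^{1-k}e^{-c\tilde r/\ep})$. In the circular sectors $|\na^2d|\lesssim1/\tilde r$. These modifications therefore contribute errors of squared $L^2$ norm $O(\ep|\log\ep|)$ to $\sqrt{\fs^\alpha}$, whatever the angle $\alpha$.

\medskip\noindent\emph{Step 3. The energy.} Let $\alpha=\alpha_j$ in the sector $S_j$ between the rays $\R_+\nu_{j-1}$ and $\R_+\nu_j$. By \eqref{null}--\eqref{bdry},
\begin{equation*}
AG_\ep(w)=\EI+2\pi\ep+\int_\Omega\fs^\alpha+F\sum_j\int_0^1\big(g(\partial_{\nu_j}w(t\nu_j))-\tfrac13\big)dt .
\end{equation*}
All the $v_j$ agree at the origin. So on the $j$-th ray we have $|1-\partial_{\nu_j}w|\lesssim\ep^{2/3}+e^{-ct/\ep}$. Since $g(s)-\frac13=(1-s)+O((1-s)^2)$, each integral in the sum equals
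\begin{equation*}
1+w(0)+O(\ep)=-\ep^{2/3}W(0,0)+O(\ep).
\end{equation*}

Let $\pi_k=e^{(v_k-w^0)/\ep}$. In $S_j$, the weights with $k\neq j-1,j$ are at most $e^{-c|x|/\ep}$. They contribute errors of squared $L^2$ norm $O(\ep)$. Omitting them and writing $D=\na v_j-\na v_{j-1}$, we have
\begin{equation*}
\na^2w^0=\sum_k\pi_k\na^2v_k+\frac{\pi_{j-1}\pi_j}\ep D\otimes D,\qquad
\rho(\na w^0)=\sum_k\pi_k\rho(\na v_k)+\pi_{j-1}\pi_j|D|^2 .
\end{equation*}
With $U=\supp W_{j-1}\cup\supp W_j$ we have $|D\cdot e^{i\alpha_j}|\lesssim\ep^{1/3}\one_U$. Hence
\begin{equation*}
\sqrt{\ep\fs^\alpha}\leq\Big|\sum_k\pi_k\rho(\na v_k)\Big|+C\big(\ep+\ep^{1/3}\pi_{j-1}\pi_j\big)\one_U .
\end{equation*}
On $U\cap S_j$ the product $\pi_{j-1}\pi_j$ is exponentially small unless $|x|\lesssim\ep^{1/3}$. Its integral along each line perpendicular to the fold is $O(\ep)$. So the last term again gives an error of squared norm $O(\ep)$ in $\sqrt{\fs^\alpha}$.

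For each $s>0$ we have $\pi_k\to0$ uniformly on $\{x\cdot\nu_k\leq-s\}$. Jensen's inequality and \eqref{rhoj} now give
\begin{equation*}
\int_\Omega\fs^\alpha\leq4n\ep^{2/3}\iint_{t>0}\big(W_t-\tfrac12W_y^2\big)^2+o(\ep^{2/3}).
\end{equation*}
The proposition follows from Step 1.
\end{proof}

\subsection{The centre, the weight and the cuts}\label{setup}

We turn to the lower bound. Small constants are chosen in the order
\begin{equation*}
\eta_0,\quad\eta',\quad\vartheta,\quad\eta,\quad\eta_1,\quad K^{-1},\quad\delta,
\end{equation*}
each in terms of the preceding ones, and independently of $n$ and $a$. The constant $\eta_1$ is given by Lemma \ref{cone}. We then take $n$ large, and finally $\ep$ small. Until the end of Subsection \ref{large}, the constants $C$, $c$ and those implied by $\lesssim$ and $O(\cdot)$ are absolute, while $C_*$ and $c_*$ may depend on $\eta_0$.

Let $-w$ be a minimizer and let $z$ be a minimum point of $w$. By Proposition \ref{upper}, $AG_\ep(w)\leq\EI\lesssim\beta^2$. Extend $w$ by $\dist(\cdot,\Omega)$ and apply Theorem \ref{JOP} on $B_2$ with $n\to\infty$. Any limit has an interior minimum and equals $|x|-1$ outside $B_1$, so it equals $|x|-1$ everywhere. We may therefore assume
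\begin{equation*}
\beta+|z|+\sup_\Omega\big|w-(|x|-1)\big|\leq\delta .
\end{equation*}

Write $x=z+re^{i\omega}$. From now on balls are centred at $z$ and intersected with $\Omega$. Let $r_*$ be the least number $\geq\ep^{3/4}$ such that $\int_{B_r}\fe\leq\eta_1r$ for all $r\geq r_*$. Then
\begin{equation}\label{surplus}
\int_{B_{r_*}}\fe\geq\eta_1(r_*-\ep^{3/4}),
\end{equation}
and $R:=Kr_*\leq\frac18$ if $n$ is large. For $r\geq r_*$,
\begin{equation}\label{local}
\int_{B_r}\rho^2\leq\ep r,\qquad\int_{B_r}(1+|\na w|^4)\lesssim r^2,\qquad\int_{\Omega\setminus B_{r_*}}\frac{\rho^2}r\lesssim\ep|\log\ep| .
\end{equation}
By Lemma \ref{cone} for $r\leq\frac14$, and by the choice of $\delta$ for $r\geq\frac14$,
\begin{equation}\label{zeta}
\zeta:=w-w(z)-r\quad\text{satisfies}\quad|\zeta|\leq\eta r\quad\text{for }r\geq r_* .
\end{equation}

Let $c_1\in(0,1)$ be an absolute constant, fixed in Lemma \ref{calib}. Let $A=A(r)$ be the continuous function which is $0$ on $[0,r_*]$, affine on $[r_*,2r_*]$, equal to $(r/R)^{c_1}$ on $[2r_*,R]$, and $1$ for $r\geq R$.

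Let $\mu$ be an even probability density with $\sqrt\mu\in C_c^\infty(\R)$. The smallness of $\ep$ may depend on $\mu$. Put $L_j=1-z\cdot\nu_j$, so that $\sum_jL_j=n$. For $\xi\in\supp\mu$, the \emph{cut} $\Gamma_j$ is the curve
\begin{gather*}
t\mapsto z+(t+iY_j(t))\nu_j,\qquad0<t<L_j,\\
Y_j=\kappa_jt+\xi\sigma_j(t),\qquad\sigma_j(t)=\ep^{1/3}L_j^{2/3}\phi(t/L_j).
\end{gather*}
If $|z|\leq(1-a)\beta/2$ we take all $\kappa_j=0$. Otherwise we take $\kappa_j=-(z\cdot i\nu_j)/L_j$. We write $\kappa=\max|\kappa_j|$.

In both cases $\Gamma_j$ ends on the $j$-th flat side. Outside $B_{r_*}$, the quantities $\sigma_j/t$ and $\sigma_j'$ are at most a multiple of $\ep^{1/12}$. So there the cuts are disjoint, their slopes $v=Y_j'$ are $O(\delta)$, and consecutive cuts make an angle $2\beta(1+O(\delta))$ at $z$. Let $S_j$ be the region between $\Gamma_{j-1}$ and $\Gamma_j$, and let $\alpha=\alpha_j$ in $S_j$.

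On $\Gamma_j$ and in $S_j$ we use the coordinates $p=(\na w\cdot\nu_j,\na w\cdot i\nu_j)$, and we define
\begin{gather*}
T(f)=F\sum_j\int_{\Gamma_j}Af\,dt,\qquad\BI(f)=\int_\Omega Af\,\frac{dx}r,\qquad\SI=\int_\Omega A\fb^\alpha\fe,\\
N=\min\{|p-(1,v)|^2,1\},\qquad
\RI=K^{-c_1}r_*+\delta^{1/2}R+\delta^{-1}\big(\ep|\log\ep|+T(\rho^2)\big).
\end{gather*}
We shall use that $|p-(1,v)|^2\lesssim N+\rho^2$, together with the identity
\begin{equation}\label{along}
1-\frac{dw}{dt}=\tfrac12|p-(1,v)|^2+\tfrac12\rho-\tfrac12v^2\qquad\text{on }\Gamma_j .
\end{equation}

\subsection{The entropy inequality for fixed cuts}

The next two lemmas are pointwise statements, proved in Appendix \ref{app}.

\begin{lem}\label{Gbound}
There are absolute constants $c_0,C_0>0$ such that, for $|v|\leq\frac1{100}$ and all $p$,
\begin{equation*}
G(p,v):=g(p_1)-\tfrac13-v\,g(p_2)\geq\tfrac12\rho-\tfrac12v^2+c_0N-C_0\big(\one_{\{p_1\leq4/5\}}+\rho^2+v^4\big).
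\end{equation*}
\end{lem}

\begin{lem}\label{aux}
There are bounded $C^1$ fields $\Theta_0,\Theta_1,Z$, vanishing near $p=1$, with the following properties.
\begin{enumerate}
\item[(a)] For $\Phi$ any one of them, $|\dv\Phi(\na w)|\leq C_*\fe$. The left-hand side vanishes where $\na w$ is within $c_*$ of $\{\pm1,\pm i\}$.
\item[(b)] The second component of $\Theta_l$ is a function $H_l(p_1)\geq0$, and $|\Theta_l|\leq C_*(H_l+\rho^2)$. Further $H_0\geq\one_{\{p_1\leq4/5\}}$, and $H_1\leq C\eta_0^{-2}N+C_*\rho^2$ if $|v|\leq\eta_0/100$.
\item[(c)] $Z$ is smooth with compact support. If $\tilde p=e^{i\theta}p$ with $|\theta|\leq\eta_0/2$, then
\begin{align*}
\one_{\supp Z}(\tilde p)&\leq H_1(p_1)+C_*\rho^2,\\
cH_0(p_1)&\leq Z(\tilde p)\cdot(\tilde p-1)+C\eta_0^3H_1(p_1)+C_*\rho^2 .
\end{align*}
\end{enumerate}
\end{lem}

We choose $\eta'$ much smaller than $c_*$. By (a) and the properties of $\fb^\alpha$, each of the three fields, rotated by an angle $\alpha+O(\delta)$, then satisfies
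\begin{equation}\label{paid}
|\dv\Phi(\na w)|\leq C_*\fb^\alpha\fe .
\end{equation}

\begin{lem}\label{calib}
If $c_1$ and $\vartheta/\eta'^2$ are small enough, then
\begin{multline*}
\sum_j\int_{S_j}A\dv(\Sigma^\alpha-\vartheta\hat\Sigma^\alpha)(\na w)\\
\geq\EI+T\big(\tfrac12\rho-\tfrac12v^2-C_0v^4\big)+\tfrac12c_0T(N)-C_0T(H_0)-C\RI .
\end{multline*}
\end{lem}

\begin{proof}
\emph{Step 1.} We integrate by parts in each $S_j$. On $\partial\Omega$ we have $A=1$ and $\hat\Sigma^\alpha(\nu)=0$. By \eqref{JK2}, the jumps of $\Sigma^\alpha$ across the cuts contribute $T(G+\frac13)$. The jump of $\hat\Sigma^\alpha$ is at most $CF(1+|p|^3)$ and vanishes when $N\leq c\eta'^2$. So its contribution is at most $C\vartheta\,T(\eta'^{-2}N+\rho^2)$. Since $nF=8\pi+O(\delta)$, we also have
\begin{equation*}
T(\tfrac13)=\frac{nF}3-\frac{8\pi}3\int_0^R(1-A)\,dr+O(\delta R).
\end{equation*}

It remains to treat the term in which the derivative falls on $A$. We have $|\omega-\alpha|\lesssim\delta$, so \eqref{JK2} gives
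\begin{equation*}
\big|(\Sigma^\alpha-\vartheta\hat\Sigma^\alpha)(\na w)\cdot e^{i\omega}+\tfrac43\big|\lesssim|\na w-e^{i\omega}|^2+\rho^2+\delta(1+|\na w|^3).
\end{equation*}
The constant $\frac43$ contributes $\frac43\int A'\,dx=\frac{8\pi}3\int_0^R(1-A)\,dr$, which cancels the integral above. By \eqref{local}, the annulus $r_*<r<2r_*$ contributes an error $O(K^{-c_1}r_*)$. On $2r_*<r<R$ we have $A'=c_1A/r$. Using \eqref{bdry} and \eqref{local}, we find that the left-hand side in the lemma is at least
\begin{equation}\label{mid}
\EI+T(G)-C\vartheta\eta'^{-2}T(N)-Cc_1I-C\RI,\qquad I=\int_{2r_*<r<R}A|\na w-e^{i\omega}|^2\frac{dx}r .
\end{equation}

\medskip\noindent\emph{Step 2.} We show that $I\lesssim T(N)+\RI$. Since $|\na w-e^{i\omega}|^2=-2\partial_r\zeta-\rho$ and $|\rho|\leq\delta+\rho^2/\delta$,
\begin{equation*}
I\leq2\int_0^{2\pi}J(\omega)\,d\omega+C\RI,\qquad J(\omega)=-\int_{2r_*}^RA\,\partial_r\zeta\,dr .
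\end{equation*}
Let $J_j$ be the same integral taken along $\Gamma_j$, parametrized by $r$. After an integration by parts, both $J(\omega)$ and $J_j$ involve only values of $\zeta$. By Morrey's inequality and \eqref{local}, the values of $\zeta$ at two points of $\partial B_r$ at distance $O(\delta r)$ differ by $O(\delta^{1/2}r)$. Hence $|J(\omega)-J_j|\lesssim\delta^{1/2}R$ when $|\omega-2j\beta|\leq\beta$. Since $dr/dt=1+O(\delta)$, identity \eqref{along} gives
\begin{equation*}
J_j\lesssim\int_{\Gamma_j}A(N+\rho^2/\delta)\,dt+\delta R .
\end{equation*}
Summing over $j$ proves the claim. The lemma now follows from \eqref{mid} and Lemma \ref{Gbound}.
\end{proof}

\subsection{Control of large angles}\label{large}

\begin{lem}\label{bad}
With a suitable choice of the constants, $C_0T(H_0)\leq\frac14c_0T(N)+\vartheta\SI+C_*\RI$.
\end{lem}

\begin{proof}
\emph{Step 1. Comparison of the cuts with the bulk.} We claim that for $l=0,1$,
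\begin{equation}\label{transfer}
T(H_l)\leq5\BI(H_l)+C_*(\delta\SI+\RI),\qquad\BI(H_l)\leq T(H_l)+C_*(\delta\SI+\RI).
\end{equation}
In $S_j$ let $\chi=\omega-\omega_{j-1}(r)$, where $\omega_{j-1}(r)$ is the polar angle of the point of $\Gamma_{j-1}$ at distance $r$ from $z$. Then $\chi=0$ on $\Gamma_{j-1}$ and $\chi=\frac F4(1+O(\delta))$ on $\Gamma_j$. In $S_j$ we have $|\chi|\lesssim\delta$ and $\na\chi=(i\nu_j+O(\delta))/r$.

Apply the divergence theorem in $S_j$ to $A\chi\Theta_l(\na w)$, with $\Theta_l$ rotated by $2j\beta$. This field vanishes on $\partial\Omega$ and on $\Gamma_{j-1}$. We have $|A'|\leq A/r$ for $r>2r_*$. So \eqref{paid} and Lemma \ref{aux}(b) give
\begin{equation*}
\big|\tfrac14T(H_l)-\BI(H_l)\big|\leq C_*\delta\big(T(H_l+\rho^2)+\BI(H_l+\rho^2)+\SI+r_*\big).
\end{equation*}
Together with \eqref{local}, this implies \eqref{transfer} when $\delta$ is small.

\medskip\noindent\emph{Step 2. A Hardy type inequality.} Let $Z^\omega$ be the rotation of $Z$ by the polar angle $\omega$. The field
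\begin{equation*}
A\,\frac\zeta r\,Z^\omega(\na w)
\end{equation*}
vanishes on $\partial\Omega$ and near $z$, so its divergence has integral zero. When the derivative falls on $\zeta$ we obtain $\frac Ar\,Z(\tilde p)\cdot(\tilde p-1)$, where $\tilde p=e^{-i\omega}\na w$. Every other term contains the factor $|\zeta|/r\leq\eta$. By \eqref{paid}, their sum is at most
\begin{equation*}
C_*\eta\Big(\big(\tfrac Ar+|A'|\big)\one_{\supp Z}(\tilde p)+A\fb^\alpha\fe\Big).
\end{equation*}
Lemma \ref{aux}(c) therefore gives
\begin{equation*}
\BI(H_0)\leq(C\eta_0^3+C_*\eta)\BI(H_1)+C_*(\eta\SI+\RI).
\end{equation*}

Combining this with \eqref{transfer} and the bound on $H_1$ in Lemma \ref{aux}(b), we get
\begin{equation*}
T(H_0)\leq(C\eta_0+C_*\eta)T(N)+C_*(\eta+\delta)\SI+C_*\RI .
\end{equation*}
We choose first $\eta_0$, and then $\eta$ and $\delta$ small in terms of $\eta_0$ and $\vartheta$.
\end{proof}

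By \eqref{JK1} and \eqref{hat}, in each $S_j$,
\begin{equation*}
\fe=\dv(\Sigma^\alpha-\vartheta\hat\Sigma^\alpha)(\na w)+\vartheta\fb^\alpha\fe+(1-\vartheta\fb^\alpha)\fs^\alpha .
\end{equation*}
Multiply by $A$, integrate, and use Lemmas \ref{calib} and \ref{bad}. The energy in $B_{r_*}$ has not been used, since $A=0$ there, so we may add \eqref{surplus}. Choose $K$, and then $\delta$, so that the terms $K^{-c_1}r_*$ and $\delta^{1/2}R$ in $\RI$ cost at most $\eta_1r_*/2$. All the constants are now fixed. We conclude that, with absolute constants $c,C>0$, for every $\xi\in\supp\mu$,
\begin{multline}\label{fixed}
AG_\ep(w)\geq\EI+T\big(\tfrac12\rho-\tfrac12v^2-C_0v^4\big)+\int_\Omega A(1-\vartheta\fb^\alpha)\fs^\alpha\\
+c\,\big(T(N)+R\big)-C\,T(\rho^2)-C\ep^{3/4}.
\end{multline}

\subsection{Averaging over the cuts}

Let $\EE$ denote the average over $\xi$ with respect to $\mu$. Writing $x=z+(t+iy)\nu_j$, set
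\begin{equation*}
\lambda_j=\frac F{\sigma_j(t)}\,\mu\Big(\frac{y-\kappa_jt}{\sigma_j(t)}\Big)\quad\text{for }0<t<L_j,\qquad\lambda=\sum_j\lambda_j .
\end{equation*}
Then $\EE T(f)=\int A\lambda f\,dx$. Here $v$, and hence $N$, is regarded as a function of $x$ on $\supp\lambda$. Put $\bar P=\EE P^\alpha$ and
\begin{equation}\label{gmu}
\gamma(\mu)=\frac{nF^2}{\bar\phi}\Big(\frac3{16}\int\xi^2\mu\,d\xi+\frac18\int\mu^2d\xi\Big).
\end{equation}
For $\mu_*=\frac34(1-\xi^2)_+$ the two integrals are $\frac15$ and $\frac35$, so $\gamma(\mu_*)=\gamma_n$. We can approximate $\mu_*$, in $L^2$ and in second moment, by admissible densities $\mu$. These can be taken positive on any given bounded interval.

\begin{prop}\label{lower}
With absolute constants $c,C>0$, and with $n$, $a$ and $\mu$ fixed as $\ep\to0$,
\begin{multline*}
AG_\ep(w)\geq\EI-(\gamma(\mu)+o(1))\ep^{2/3}-C\kappa^2\\
+c\,\big(\EE T(N+\rho^2)+R\big)+\frac1{4\ep}\int_\Omega A\Big(\bar P+\frac{\ep\lambda}4\Big)^2 .
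\end{multline*}
\end{prop}

\begin{proof}
In this proof $\lesssim$ may depend on $n$, $a$ and $\mu$. All integrals are over $\Omega\setminus B_{r_*}$, where the supports of the $\lambda_j$ are disjoint. On $\supp\lambda_j$ write $\sigma=\sigma_j$ and $q=\na w-\nu_j$. Let
\begin{equation*}
X=\EE T(N)+R+\ep^{2/3}+\kappa^2 .
\end{equation*}

\medskip\noindent\emph{Step 1. Two integrations by parts.} On $\supp\lambda_j$ we have $\sigma\sim\ep^{1/3}r^{2/3}\gtrsim\ep^{5/6}$ and $\lambda\lesssim1/\sigma$. Summing \eqref{local} over dyadic annuli gives
\begin{equation}\label{crude}
\int\lambda\rho^2\lesssim\int_{\supp\lambda}\frac{\rho^2}\sigma\lesssim\ep^{2/3}.
\end{equation}
Now $|q|^2\lesssim N+\rho^2+v^2$, and $A\gtrsim1$ for $r\geq2r_*$. It follows that $\int\lambda|q|^2\lesssim X$. Also $\int_{r_*/2}^{L_j}\sigma^{-2}dt\lesssim\ep^{-11/12}$. By the Cauchy-Schwarz inequality and \eqref{crude},
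\begin{equation}\label{Dterm}
\ep\int\Big(\frac\lambda{\sigma^3}\Big)^{1/2}(|q|+\rho^2)\lesssim\ep^{13/24}X^{1/2}+\ep^{5/6}\lesssim\ep^{1/6}X .
\end{equation}

Write $\EE D^\alpha w=\bar M:\na^2w$. The matrix field $\bar M$ is bounded, and $|\na\bar M|\lesssim1/\sigma$ on $\supp\lambda$. Since $\sqrt\mu$ is Lipschitz,
\begin{equation*}
|\na(A\lambda)|+|\na(A\lambda\bar M)|\lesssim(\lambda/\sigma^3)^{1/2}.
\end{equation*}
Moreover $q=0$ on $\partial\Omega\cap\supp\lambda_j$. An integration by parts and \eqref{Dterm} give, for each $j$,
\begin{equation}\label{conv1}
\Big|\int A\lambda_j(\rho-\bar P)\Big|=\ep\Big|\int A\lambda_j\bar M:\na q\Big|\lesssim\ep^{1/6}X .
\end{equation}

Next let $P_0=\rho\cos2\beta-\ep D^{2j\beta}w$ on $\supp\lambda_j$. There $\alpha=2j\beta\pm\beta$, so $P_0^2\leq\ep\fs^\alpha$ for every $\xi$. By \eqref{JK1},
\begin{equation*}
\rho^2\cos2\beta=\rho P_0+\tfrac\ep2\dv\big(\Sigma^{2j\beta}(\na w)-\Sigma^{2j\beta}(\nu_j)\big).
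\end{equation*}
The field under the divergence is $O(|q|+\rho^2)$. Multiply by $A\lambda$ and integrate. Using $\ep\lambda\lesssim\ep^{1/6}$ and \eqref{Dterm}, we get
\begin{equation}\label{conv2}
\EE T(\rho^2)\lesssim\ep^{1/6}\Big(\EE\int A\fs^\alpha+X\Big).
\end{equation}

\medskip\noindent\emph{Step 2. Completing the square.} Let $b=1-\ep^{1/12}-\vartheta\fb^\alpha\in[\frac12,1]$. Then, pointwise,
\begin{align*}
(1-\vartheta\fb^\alpha)\fs^\alpha+\tfrac12\lambda P^\alpha
&\geq\ep^{1/12}\fs^\alpha+\frac b\ep\Big(P^\alpha+\frac{\ep\lambda}{4b}\Big)^2-\frac{\ep\lambda^2}{16b}\\
&\geq\ep^{1/12}\fs^\alpha+\frac1{4\ep}\Big(P^\alpha+\frac{\ep\lambda}4\Big)^2-\frac{\ep\lambda^2}{16}-C\ep\lambda^2(1-b).
\end{align*}
On $\supp\lambda$ we have $\fb^\alpha\lesssim N$. So the last term, integrated against $A$, is $o(X)$.

By \eqref{cyc}, the evenness of $\mu$ and the inequality $\sum_jL_j^{1/3}\leq n$,
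\begin{equation*}
\EE T\big(\tfrac12v^2+C_0v^4\big)+\frac\ep{16}\int A\lambda^2\leq(\gamma(\mu)+o(1))\ep^{2/3}+C\kappa^2 ,
\end{equation*}
with $C$ absolute. Now average \eqref{fixed} over $\xi$. Replace $\int A\lambda\rho$ by $\int A\lambda\bar P$ using \eqref{conv1}, and apply the last two estimates and Jensen's inequality. By \eqref{conv2}, the term $\ep^{1/12}\EE\int A\fs^\alpha$ absorbs any fixed multiple of $\EE T(\rho^2)$, up to an error $o(X)$. The errors $o(X)$ are absorbed by the remaining terms.
\end{proof}

\subsection{Proof of Theorem \ref{T1} completed}

Integrate \eqref{along} along $\Gamma_j$ from $\partial B_R$ to $\partial\Omega$, use \eqref{zeta}, and average over $\xi$. This gives
\begin{equation}\label{height}
F(L_j+w(z))=\frac12\int_{\Omega\setminus B_R}\lambda_j\big(|p-(1,v)|^2+\rho-v^2\big)+O(FR).
\end{equation}
Summing over $j$ and using \eqref{crude}, we obtain $1+w(z)\leq C(\EE T(N+\rho^2)+R)+o(1)$, with $C$ absolute.

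As $\ep\to0$, every uniform limit of $w$ is $1$-Lipschitz and vanishes on $\partial\Omega$. Hence
\begin{equation*}
-w(z)\leq d(z)+o(1)\leq1-|z|\cos\beta+o(1).
\end{equation*}
Therefore
\begin{equation}\label{zsmall}
|z|\leq C\big(\EE T(N+\rho^2)+R\big)+o(1).
\end{equation}
We have $\kappa^2\leq C\delta|z|$, and $\delta$ may be taken small compared with the constants in \eqref{zsmall} and Proposition \ref{lower}; indeed $\kappa\leq C|z|$, and $|z|\to0$ as $n\to\infty$ while those constants stay fixed. So the proposition gives $AG_\ep(w)\geq\EI+c|z|-o(1)$. Since $AG_\ep(w)\leq\EI$, it follows that $z\to0$.

In particular $\kappa=0$ for small $\ep$. Then Proposition \ref{lower} yields
\begin{equation*}
\fm_\ep(\Omega_n)\geq\EI-(\gamma(\mu)+o(1))\ep^{2/3}.
\end{equation*}
Letting $\mu\to\mu_*$ and recalling Proposition \ref{upper} completes the proof.\qed

\section{Proof of Theorem \ref{T2}}

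We keep the notation of the previous section. Propositions \ref{upper} and \ref{lower} give
\begin{equation}\label{tight}
\EE T(N+\rho^2)+R+\frac1\ep\int A\Big(\bar P+\frac{\ep\lambda}4\Big)^2\leq C\big(\gamma(\mu)-\gamma_n+o(1)\big)\ep^{2/3},
\end{equation}
with $C$ independent of $\mu$. Since $R$ does not depend on $\mu$, we get $R=o(\ep^{2/3})$.

Divide \eqref{height} by $\ep^{2/3}$, and let first $\ep\to0$ and then $\mu\to\mu_*$. By \eqref{tight}, the term with $|p-(1,v)|^2$ disappears. By \eqref{conv1}, \eqref{tight} and the Cauchy-Schwarz inequality, $\rho$ may be replaced by $-\ep\lambda_j/4$. The region $B_R$ is negligible in this step, because $\int_{B_R}A\lambda|\rho|\leq CR+\EE T(\rho^2)$. Using \eqref{cyc}, we find for every $j$
\begin{equation*}
\lim_{\ep\to0}\frac{F(1-z\cdot\nu_j+w(z))}{\ep^{2/3}}=-\frac{12F^2}{80\bar\phi}-\frac{3F^2}{80\bar\phi}=-Fh_n .
\end{equation*}
Averaging over $j$ gives $\max u_\ep=-w(z)=1+h_n\ep^{2/3}+o(\ep^{2/3})$. Subtracting then gives $z=o(\ep^{2/3})$.

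Finally let $\psi\in C_c^\infty((0,1)\times\R)$ and $\psi_\ep(x)=\ep^{-1/3}\psi(x\cdot\nu_j,\ep^{-1/3}x\cdot i\nu_j)$. Take $\mu$ positive on a sufficiently large interval. Then $|\psi_\ep|+\ep^{1/3}|\na\psi_\ep|\lesssim\lambda_j$, and $A=1$ on $\supp\psi_\ep$. Integrating by parts as in \eqref{conv1}, and using $X\lesssim\ep^{2/3}$,
\begin{equation*}
\Big|\int\psi_\ep(\rho-\bar P)\Big|\lesssim\ep^{2/3}\int A\lambda_j|q|=o(\ep^{2/3}).
\end{equation*}
By \eqref{tight} and $\|\psi_\ep\|_{L^2}\lesssim\ep^{-1/6}$,
\begin{equation*}
\limsup_{\ep\to0}\Big|\ep^{-2/3}\int\psi_\ep\rho+\iint\psi\,\frac F{4\phi}\,\mu\Big(\frac y\phi\Big)dt\,dy\Big|\leq C(\psi)\,(\gamma(\mu)-\gamma_n)^{1/2}.
\end{equation*}
Letting $\mu\to\mu_*$ proves the last assertion.\qed

\section{Proof of Theorem \ref{T3}}

In this section constants depend on $\Omega$, and $B_1$ is the unit disc in the variable $p$. For a function $w$ on $\overline\Omega$ let
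\begin{equation*}
S_w(p)=\max_{x\in\overline\Omega}(p\cdot x-w(x)),\qquad\mathcal L(w)=4\int_{\partial B_1}S_w-8\int_{B_1}S_w .
\end{equation*}
By Green's formula, $\mathcal L(w)=2\int_{B_1}\rho\,\Delta S_w$. Suppose that $w$ is smooth with $\na^2w>0$. On $\na w(\Omega)$ the change of variables $p=\na w(x)$ gives $\Delta S_w\,dp=\Delta w\,dx$. Elsewhere $\Delta S_w\geq0$. Thus
\begin{equation}\label{leg}
2\int_\Omega\rho_+\Delta w\leq\mathcal L(w).
\end{equation}

\begin{lem}\label{legendre}
We have $\mathcal L(-d)=\EI(\Omega)$. If $-w\in\XI(\Omega)$ is concave, then $\mathcal L(w)=2\int_\Omega\rho\Delta w$.
\end{lem}

\begin{proof}
In both cases, extend the function by $\dist(\cdot,\Omega)$ to a convex function $w$ on $\R^2$. Its Legendre transform equals $S_w$ on $\overline{B_1}$. Let $w_k=w*G_k$, where $G_k$ is a Gaussian of width $1/k$. Then $\na w_k$ is a diffeomorphism of $\R^2$ onto $B_1$, and the Legendre transforms of $w_k$ converge uniformly to $S_w$. The change of variables above gives
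\begin{equation*}
\mathcal L(w)=\lim_{k\to\infty}2\int_{\R^2}\rho(\na w_k)\Delta w_k=\lim_{k\to\infty}2\int_{\R^2}\big(\rho(\na w_k)*G_k\big)\,d\Delta w .
\end{equation*}
The last integrand is bounded, and it is $O(|x|^{-2})$ at infinity, where $\Delta w\lesssim1/|x|$. It tends to $\rho(\na w)$ at points where $w$ is differentiable. At a jump of size $2s$ between unit vectors it tends to the mean of $s^2-t^2$ over $(-s,s)$, which is $\frac23s^2$. On the jump set $\Delta w=2s\,\mathcal H^1$. The remaining points form an $\mathcal H^1$-null set and carry no mass. Dominated convergence gives both statements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If $-w\in\XI(\Omega)$ is concave, then $w\geq-d$. So $S_w\leq S_{-d}$, and on $\partial B_1$ both equal the support function $h$ of $\Omega$. By \eqref{null} and Lemma \ref{legendre},
\begin{equation*}
AG_\ep(w)\geq\mathcal L(w)-2\pi\ep\geq\EI(\Omega)-2\pi\ep .
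\end{equation*}
It remains to prove the upper bound.

\medskip\noindent\emph{Step 1. The test function.} Let $\ell_\theta(x)=x\cdot e^{i\theta}-h(\theta)$, so that $-d=\max_\theta\ell_\theta$ in $\Omega$. Let $z$ be the centre of the given disc, and let $e^{i\theta_0}$ be the normal at the contact point with curvature less than $1/R_0$. Let $\tau=c_2\ep^{2/3}$, with $c_2\in(0,1)$ to be chosen. The constants below do not depend on $c_2$, provided $\ep$ is small in terms of $c_2$.

Take a smooth $\psi:\R\to[0,1]$ which is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$. Put $I=\{|\theta-\theta_0|\leq\sqrt\tau\}$ and
\begin{equation*}
\Lambda(\theta)=1+\tau\,\psi\Big(\frac{\theta-\theta_0}{\sqrt\tau}\Big),\qquad v(x)=\ep\log\int_0^{2\pi}e^{\Lambda(\theta)\ell_\theta(x)/\ep}d\theta .
\end{equation*}
Let $\pi_x$ be the probability measure proportional to the integrand. Then $\ep\na^2v$ is the covariance matrix of $\Lambda e^{i\theta}$ under $\pi_x$, which is positive definite. Also
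\begin{gather}
-C\ep|\log\ep|\leq v-\max_\theta\Lambda\ell_\theta\leq C\ep,\label{soft}\\
0\leq\ep\Delta v-\rho(\na v)=\int(\Lambda^2-1)\,d\pi_x\leq3\tau\,\pi_x(I).\label{self}
\end{gather}

If $\pi_x(I)\geq\ep$, then $\ell_\theta(x)\geq-d(x)-C\tau$ for some $\theta\in I$. Since $h$ is smooth, this forces $|\partial_\theta\ell_\theta(x)|\lesssim\sqrt\tau$. So $x$ lies within $C\sqrt\tau$ of the normal line at the contact point. Hence $\int_\Omega\pi_x(I)\,dx\lesssim\sqrt\tau$.

Let $U$ be a thin fixed collar of $\partial\Omega$ in $\Omega$. For $x\in U$, let $\theta_x$ be the angle of the normal at the nearest boundary point. We have $|\Lambda'|\lesssim\sqrt\tau$ and $|\Lambda''|\lesssim1$. So, if the collar is thin, $\theta\mapsto\Lambda\ell_\theta(x)$ is uniformly concave on a fixed interval around $\theta_x$, and lies below its maximum by a fixed amount outside that interval. Its maximum point is $\theta_x$ if $\theta_x\notin I$, and is always within $C\sqrt\tau$ of $\theta_x$. The measure $\pi_x$ has Gaussian decay about this point at scale $\sqrt\ep\ll\sqrt\tau$.

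Let $U'=\{x\in U:|\theta_x-\theta_0|\leq2\sqrt\tau\}$, a set of area $O(\sqrt\tau)$. We obtain in $U$
\begin{equation*}
|v+d|+|\na(v+d)|^2+|\rho(\na v)|\lesssim\tau\one_{U'}+\ep|\log\ep|,\qquad|\na^2v|\lesssim1 .
\end{equation*}
Let $w=\chi v-(1-\chi)d$, where $\chi$ is a fixed cut-off which is $1$ outside $U$ and $0$ near $\partial\Omega$. Then $-w\in\XI(\Omega)$. In $U$ we have $|\rho(\na w)|\lesssim\tau\one_{U'}+\ep|\log\ep|$ and $|\na^2w|\lesssim1$. From \eqref{null}, \eqref{leg} and \eqref{self} we conclude
\begin{equation}\label{cost}
AG_\ep(w)\leq\mathcal L(v)+C\big(\tau^{5/2}/\ep+\tau^{3/2}+\ep|\log\ep|^2\big).
\end{equation}

\medskip\noindent\emph{Step 2. The gain.} We have $\ell_\theta\leq0$ in $\Omega$ and $\Lambda\geq1$. So \eqref{soft} gives
\begin{equation*}
S_v\geq S_{-d}-C\ep\quad\text{in }B_1,\qquad S_v(e^{i\theta})\leq h(\theta)+C\tau\one_I(\theta)+C\ep|\log\ep| .
\end{equation*}

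For all $\theta$ we have $\ell_\theta(z)\leq-R_0$. By the curvature assumption, there is $s_0\in(0,\frac\pi2)$ such that $\ell_\theta(z)\leq-R_0-c|\theta-\theta_0|^2$ for $|\theta-\theta_0|\leq s_0$. For these $\theta$ it follows that $\Lambda(\theta)\ell_\theta(z)\leq-R_0-2c_3\tau$, with some $c_3>0$. At the point $x=z+c_3\tau e^{i\theta_0}$ we therefore have
\begin{equation*}
\max_\theta\Lambda\ell_\theta(x)\leq-R_0+c_3\tau\cos s_0+C\tau^2 .
\end{equation*}

Let $Q$ be the convex hull of the normals at the contact points. For $p\in Q$ we have $S_{-d}(p)=p\cdot z+R_0$. Testing the definition of $S_v$ with $x$ gives
\begin{equation*}
S_v(p)\geq S_{-d}(p)+c_3\tau\,(p\cdot e^{i\theta_0}-\cos s_0)-C\ep\qquad\text{for }p\in Q .
\end{equation*}
There are at least three contact points, so $\{p\in Q:p\cdot e^{i\theta_0}>\cos s_0\}$ has positive area. By Lemma \ref{legendre},
\begin{equation*}
\mathcal L(v)\leq\EI(\Omega)-c\tau+C\big(\tau^{3/2}+\ep|\log\ep|\big).
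\end{equation*}
In \eqref{cost} we have $\tau^{5/2}/\ep=c_2^{3/2}\tau$. Choosing $c_2$ small finishes the proof.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{Gbound} and \ref{aux}}\label{app}

\begin{proof}[Proof of Lemma \ref{Gbound}]
With $q=p_1-1$ we have the identity
\begin{equation*}
G=\tfrac12\rho-\tfrac12v^2+\tfrac12(p_2-v)^2-\tfrac32q^2-\tfrac23q^3+\tfrac23vp_2^3 .
\end{equation*}
If $|\rho|\geq\frac1{100}$, all the terms are $O(\rho^2)$. If $|\rho|\leq\frac1{100}$ and $p_1\leq\frac45$, they are bounded.

In the remaining case $p_2^2\leq0.37$ and $q=-(p_2^2+\rho)/(1+p_1)$. So $q^2\leq\frac13p_2^4+C\rho^2$ and $q_+\lesssim|\rho|$. The last three terms of the identity then add up to at least
\begin{equation*}
-\tfrac12p_2^4-\tfrac23|v||p_2|^3-C\rho^2 .
\end{equation*}
This is at least $-Cv^4-C\rho^2$ if $|p_2|\leq10|v|$, and at least $-0.3(p_2-v)^2-C\rho^2$ otherwise. Since $N\lesssim(p_2-v)^2+v^4+\rho^2$, the lemma follows.
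\end{proof}

\begin{proof}[Proof of Lemma \ref{aux}]
\emph{The fields $\Theta_l$.} Take smooth $k_0,k_1\geq0$, supported in $[0.8^2,0.9^2]$ and in $[\cos^2\eta_0,\cos^2\frac{\eta_0}2]$ respectively, with $\int_0^1k_l(s^2)\,ds=1$. Let $\Theta_l=\Theta[k_l]$, normalized by $\Theta_l(1)=0$. Then
\begin{equation*}
H_l(p_1)=\int_{p_1}^\infty k_l(s^2)\,ds\in[0,2].
\end{equation*}
Property (a) follows from \eqref{prod}, because $k_l$ vanishes near $0$ and $1$.

If $|p_2|\leq1$, the first component of $\Theta_l$ is bounded by $C_*H_l(\varsigma)$, where $\varsigma=\sqrt{1-p_2^2}$. The function $H_l$ is nonincreasing, and $\sqrt{H_l}$ is Lipschitz since $H_l\geq0$ has bounded second derivative. If $p_1\geq\frac12$, then $|p_1-\varsigma|\leq2|\rho|$, and so $H_l(\varsigma)\leq C_*(H_l(p_1)+\rho^2)$. If $p_1\leq\frac12$, then $H_l(p_1)\geq1$. If $p_1\geq\frac12$ and $|p_2|>1$, then $|\rho|\geq\frac14$. This proves the bound on $|\Theta_l|$.

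Finally, if $H_1(p_1)\neq0$ and $|\rho|\leq\eta_0^2/100$, then $N\geq\eta_0^2/9$. This gives (b).

\medskip\noindent\emph{The field $Z$.} Choose a smooth function $Q$ on $(0,2\pi)$ with $Q(2\pi-s)=-Q(s)$ and
\begin{gather*}
Q=0\ \text{ on }(0,2\eta_0],\qquad 0\leq Q'\leq C/\eta_0\ \text{ on }[2\eta_0,4\eta_0],\\
Q'\leq0\ \text{ on }[4\eta_0,\pi],\qquad Q=\cot\tfrac s2\ \text{ on }[\tfrac14,\pi].
\end{gather*}
Let $f(s)=(1-\cos s)Q(s)$. With a cut-off $\chi\in C_c^\infty(\frac12,2)$ equal to $1$ near $1$, define
\begin{equation*}
\Psi(\varrho e^{is})=\chi(\varrho)\Big(\varrho f(s)+\tfrac12(\varrho-1)^2\big(f+f''\big)(s)\Big),\qquad Z=i\na\Psi .
\end{equation*}
Then
\begin{equation*}
\dv Z(\na w)=\Psi_{12}\,(\partial_{22}w-\partial_{11}w)+(\Psi_{11}-\Psi_{22})\,\partial_{12}w .
\end{equation*}
On the unit circle $\na^2\Psi=(f+f'')\,\mathrm{Id}$, so both coefficients are bounded by $C_*|\rho|$. Near $p=1$ we have $\Psi=0$. Near $-1$ and $\pm i$ we have $f=\sin s$, and hence $\Psi=p_2$. This proves (a) for $Z$.

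On the unit circle $Z=(if-f')e^{is}$, and so
\begin{equation*}
Z(e^{is})\cdot(e^{is}-1)=-(1-\cos s)^2Q'(s).
\end{equation*}
This quantity is at least $-C\eta_0^3$ everywhere, and it equals $1-\cos s$ when $\frac14\leq s\leq2\pi-\frac14$.

Suppose that $|\rho|\leq c_*$, with $c_*$ small. If $\tilde p\in\supp Z$, then $p_1\leq\cos\eta_0$, so $H_1(p_1)\geq1$, and $Z(\tilde p)\cdot(\tilde p-1)\geq-C\eta_0^3$. If $H_0(p_1)\neq0$, then $Z(\tilde p)\cdot(\tilde p-1)\geq\frac1{20}$. This gives (c) for $|\rho|\leq c_*$. For $|\rho|\geq c_*$ it holds because all the functions involved are bounded.
\end{proof}

\end{document}
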